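\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\gr}{gr}
\newcommand{\HOM}{\underline{\Hom}}
\newcommand{\EXT}{\underline{\Ext}}
\newcommand{\ot}{\otimes}
\newcommand{\Lot}{\otimes^{\mathbf L}}
\newcommand{\cot}{\mathbin{\widehat\otimes}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\RG}{\mathbf R\Gamma}
\newcommand{\Hm}{H_{\mathfrak m}}
\newcommand{\tU}{\widetilde U}
\newcommand{\hot}{\mathbin{\widehat\otimes}}

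\begin{document}

\title{Non-homogeneous Koszul duality for smooth and regular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be a filtered algebra with Koszul associated graded algebra $A$. Bellamy, Castellan and Goodbody identified $D(U)$ with a quotient of the homotopy category $K(\Inj A^!)$ of injective curved modules over the Koszul dual. They proved that no quotient is needed if $A$ has finite global dimension. We prove that $D(U)\simeq K(\Inj A^!)$ for every smooth algebra $U$, with no further assumption on $A$. For a large class of Noetherian $A$, including all commutative ones, we show that the equivalence holds if and only if every finitely generated right $U$-module has finite projective dimension. For Hopf algebras, and for deformations of commutative Gorenstein algebras, it holds if and only if $U$ has finite global dimension.
\end{abstract}

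\maketitle

\section{Introduction}

Koszul duality turns questions about modules over an algebra into questions about modules over a dual algebra. Its classical form \cite{BGS} concerns graded algebras, whereas many algebras in representation theory are only filtered. If $U$ is filtered and $A=\gr U$ is Koszul, Positselski \cite{P93} showed that $U$ is encoded by a curved dg-structure $(A^!,d,c)$ on the quadratic dual of $A$. He also proved that the derived category $D(U)$ is equivalent to the coderived category of \emph{locally nilpotent} curved $A^!$-modules \cite{P11,P21}. The functors involved were studied by Fl{\o}ystad \cite{Fl}.

Bellamy, Castellan and Goodbody \cite{BCG} work instead with the homotopy category $K(\Inj A^!)$ of all curved modules that are injective as graded modules. Write $S(I)$ for the subcomplex of such a module $I$ annihilated by $(A^!)^{>0}$, and put
\[
\cN=\{I\in K(\Inj A^!)\mid S(I)\text{ is acyclic}\}.
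\]
Their main result \cite[Theorems 1.1 and 1.2]{BCG} is that the Koszul functors $F,G$ give an equivalence
\begin{equation}\label{eq:BCG}
D(U)\simeq K(\Inj A^!)/\cN,
\end{equation}
and that $\cN=0$ if $A$ has finite global dimension. The abstract of \cite{BCG} states the last assertion for $U$ of finite global dimension, but the theorem and its proof concern $A$. The hypothesis is used to make $A^!$ finite-dimensional, so that every module is locally nilpotent.

The difference matters, because a filtered deformation is often much better behaved than its associated graded algebra. In this paper we study the vanishing of $\cN$ when $A$ has infinite global dimension. In that case $\cN$ is never zero for $A$ itself, so any vanishing must be caused by the differential and the curvature.

\subsection{The equivalence}

As in \cite{BCG}, we work over a finite-dimensional semisimple algebra $k$ over a field $\Bbbk$. When $k$ is separable, we call $U$ \emph{smooth} if it has finite projective dimension as a bimodule; see Definition~\ref{def:smooth} for general $k$. If $A$ has finite global dimension then $U$ is smooth, but not conversely.

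\begin{thm}\label{thm:smooth}
If $U$ is smooth, then $\cN=0$, and $F,G$ induce inverse equivalences
\begin{equation}\label{eq:main}
D(U)\simeq K(\Inj A^!).
\end{equation}
\end{thm}

Neither $A$ nor $A^!$ is assumed to be Noetherian. There is a necessary condition in the same generality, and it shows that smoothness is exactly what is needed for the equivalence on bimodules.

\begin{thm}\label{thm:converse}
If $\cN=0$, then every Koszul right $U$-module (Definition~\ref{def:koszul}) has finite projective dimension. This applies in particular to finite-dimensional modules. If $k$ is separable, then $U$ is smooth if and only if \eqref{eq:main} holds for the algebra $U^e=U^{\mathrm{op}}\ot_\Bbbk U$.
\end{thm}

In the Noetherian setting we obtain an exact criterion. We assume a standard finiteness condition $(\chi)$ on local cohomology, recalled in Definition~\ref{def:chi}. It is satisfied by commutative algebras, by algebras finite over their centre, and by Noetherian Artin--Schelter Gorenstein algebras.

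\begin{thm}\label{thm:noeth}
Suppose that $A$ satisfies $(\chi)$. Then $\cN=0$ if and only if every finitely generated right $U$-module has finite projective dimension. In particular, \eqref{eq:main} holds if $U$ has finite global dimension.
\end{thm}

The proofs start from a description of morphisms in $K(\Inj A^!)$. Up to homotopy, they are the chain maps $F(N)\to F(I)$ that raise the filtration by a \emph{bounded} amount. Thus $I$ is zero precisely when $F(I)$ has a bounded contracting homotopy. For $I\in\cN$, finite global dimension of $U$ provides a contracting homotopy but no bound. The bound comes from a bimodule resolution in Theorem~\ref{thm:smooth}, and from local cohomology of the Rees algebra in Theorem~\ref{thm:noeth}.

Several ingredients have precedents. The description of morphisms refines the filtration arguments of \cite{Fl} and \cite[\S4.5]{BCG}. Polishchuk and Positselski \cite{PP} used resolutions of the diagonal to compare constructions of the first and second kind. Theorem~\ref{thm:noeth} is modelled on the characterization of regular rings by Iacob and Iyengar \cite{II}, and its proof uses J{\o}rgensen's work on regularity \cite{J04}. For smoothness on the coalgebra side of Koszul duality see \cite{HR}, and for bounded derived and singularity categories of homogeneous Koszul algebras see \cite{Bo}.

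\subsection{Applications}

Together, the theorems prove the assertion in the abstract of \cite{BCG}, and its converse, for the following classes.

\begin{cor}\label{cor:classes}
In each of the following cases, $\cN=0$ if and only if $U$ has finite global dimension:
\begin{enumerate}
\item $A$ satisfies $(\chi)$ and has finite injective dimension;
\item $U$ is a Hopf algebra over $\Bbbk$;
\item $U$ is a finite module over its centre and $\Bbbk$ is perfect;
\item $U$ is finite-dimensional;
\item $U=A$.
\end{enumerate}
\end{cor}

For arbitrary $U$ we have not been able to decide either implication of the corollary. By Theorems~\ref{thm:smooth} and \ref{thm:noeth}, an algebra of finite global dimension with $\cN\neq0$ would have to be non-smooth, and its associated graded algebra would have to violate $(\chi)$.

\subsection{Examples}

The equivalence \eqref{eq:main} holds for the Laurent polynomial ring. It holds for the central quotients of $U(\mathfrak{sl}_2)$ at every parameter except the singular one. It holds for the group algebra of $\mathrm{PSL}_2(\mathbb Z)$ exactly when $6\ne0$ in $\Bbbk$. In each case $A$ has infinite global dimension.

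\subsection{Structure of the paper}

Section~\ref{sec:prelim} contains definitions and background, and Section~\ref{sec:examples} describes the examples. The three theorems are proved in Section~\ref{sec:proofs}, and Corollary~\ref{cor:classes} is proved in Section~\ref{sec:applications}.

\section{Non-homogeneous Koszul algebras}\label{sec:prelim}

\subsection{Notation}

Unadorned tensor products are over $k$, and bimodules are $\Bbbk$-central. Modules are left modules unless we say otherwise, but global dimension refers to right modules. We write $V^*$ for the $k$-dual of a right $k$-module and ${}^*V$ for that of a left $k$-module. Duals of graded modules are taken degreewise, and $M(w)_b=M_{w+b}$.

Let $E$ be a finite-dimensional $k$-bimodule and let $A=T_k(E)/(Q)$ be a Koszul algebra, where $Q\subset E\ot E$. Throughout,
\[
U=T_k(E)/(R),\qquad R=\{q+\alpha(q)+\beta(q)\mid q\in Q\},
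\]
for bimodule maps $\alpha\colon Q\to E$ and $\beta\colon Q\to k$. The image $U_j$ of the tensors of length at most $j$ defines a filtration, and we assume that $\gr U=A$. In particular,
\begin{equation}\label{eq:U2}
U_1=k\oplus E,\qquad U_2=(k\oplus E\oplus (E\ot E))/R.
\end{equation}
The algebra $A^!=T_k(E^*)/(Q^\perp)$ is a curved dg-algebra, with $d|_{E^*}=\alpha^*$ and $c=\beta\in Q^*=(A^!)^2$. Let $\sum_i x_i\ot\hat x_i\in E\ot E^*$ be the canonical element.

\subsection{Curved modules and the adjoint functors}

We recall what we need from \cite[\S\S2.4, 4.1, 4.2, 4.6]{BCG}. A curved module is a graded $A^!$-module $N$ with a $k$-linear map $d$ of degree one such that $d^2n=cn$ and $d(an)=d(a)n+(-1)^{|a|}a\,dn$. These form a category $C(A^!)$. Those that are injective as graded modules form $C(\Inj A^!)$. The complex $\HOM_{A^!}(N,I)$ is spanned by the homogeneous maps satisfying $f(an)=(-1)^{|f||a|}af(n)$, and its cohomology computes morphisms in the homotopy category.

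The functor $F$ takes $N$ to the complex of projective $U$-modules
\[
F(N)=U\ot N,\qquad d(u\ot n)=\sum_i ux_i\ot\hat x_in+u\ot dn.
\]
For a complex $M$ of $U$-modules, $\HOM_U(F(N),M)=\HOM_k(N,M)$ has differential
\begin{equation}\label{eq:D}
(Df)(n)=d f(n)-(-1)^{|f|}\Big(f(dn)+\sum_i x_if(\hat x_in)\Big).
\end{equation}
The right adjoint $G(M)=\HOM_k(A^!,M)$ takes values in $C(\Inj A^!)$, and
\begin{equation}\label{eq:adj}
\HOM_U(F(N),M)\cong\HOM_{A^!}(N,G(M)).
\end{equation}
Since $S=\HOM_{A^!}(k,-)$ and $F(k)=U$, this gives $S(G(M))=M$.

The Koszul complex $\mathcal K(A)=A\ot{}^*(A^!)$, with differential $a\ot m\mapsto\sum_i ax_i\ot\hat x_im$, is a projective resolution of $k$. For a $k$-module $V$ concentrated in one degree, put
\[
J(V)=\HOM_k(A^!,V)={}^*(A^!)\ot V.
\]
A graded $A^!$-module $I$ embeds in $\HOM_k(A^!,I)=\prod_qJ(I^q)$. Hence every graded injective is a direct summand of a product of modules $J(V)$.

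\subsection{Smooth algebras and Koszul modules}

\begin{defn}\label{def:smooth}
The algebra $U$ is \emph{smooth} if the bimodule $U$ has a resolution of finite length by direct summands of bimodules $U\ot V\ot U$, where $V$ is a $k$-bimodule.
\end{defn}

Free bimodules have this form, as one sees by taking $V$ to be a sum of copies of $k\ot_\Bbbk k$. So $U$ is smooth if it has finite projective dimension as a bimodule. The converse holds if $k$ is separable, since every $V$ is then projective.

A resolution as in the definition splits on each side. Tensoring it with a module shows that smooth algebras have finite global dimension. There is always a bimodule resolution
\begin{equation}\label{eq:bimod}
U\ot{}^*(A^!)\ot U\longrightarrow U,
\end{equation}
and it has finite length exactly when $A$ has finite global dimension \cite[\S\S4.9, 5.4]{BCG}. In that case $U$ is smooth.

\begin{defn}\label{def:koszul}
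A right $U$-module $L$ is \emph{Koszul} if it has an exhaustive filtration $0=L_{-1}\subset L_0\subset L_1\subset\cdots$ by finite-dimensional subspaces, with $L_iU_j\subset L_{i+j}$, such that $\Tor^A_p(\gr L,k)$ is concentrated in degree $p$ for every $p$.
\end{defn}

Every finite-dimensional module is Koszul, with $L_0=L$. If $L$ is Koszul, then $L_0\ot U\to L$ is surjective on associated graded modules. Its kernel, with the induced filtration, therefore has as associated graded module the first syzygy of $\gr L$. After shifting the filtration by one, this kernel is again Koszul. By induction, $L$ has a projective resolution $P$ with
\begin{equation}\label{eq:linear}
P^{-p}=V_p\ot U,\qquad \dim_\Bbbk V_p<\infty,\qquad d(V_{p+1})\subset V_p\ot U_1.
\end{equation}

\subsection{Local cohomology}

Let $\Lambda$ be a right Noetherian non-negatively graded algebra with finite-dimensional components. For a graded right module $M$, let $\Gamma(M)$ be the sum of its finite-dimensional graded submodules. We call $M$ \emph{torsion} if $\Gamma(M)=M$. The derived functors
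\[
\Hm^a(M)=\varinjlim_r\EXT^a_\Lambda(\Lambda/\Lambda_{\ge r},M)
\]
take torsion values and commute with direct sums. Injective hulls of torsion modules are torsion \cite[\S2]{AZ}. Thus torsion modules are $\Gamma$-acyclic, and every injective is the sum of a torsion injective and a torsion-free injective.

\begin{defn}\label{def:chi}
The algebra $A$ \emph{satisfies $(\chi)$} if it is left and right Noetherian and the following hold on both sides:
\begin{enumerate}
\item the functors $\Hm^a$ are zero for $a\gg0$;
\item if $M$ is finitely generated, then $\Hm^a(M)_b$ is finite-dimensional, and is zero for $b\gg0$.
\end{enumerate}
\end{defn}

For $k=\Bbbk$ this says that $A$ is Noetherian with a balanced dualizing complex \cite[Theorem 6.3]{VdB}. For any $k$, it holds if $A$ is finite over its centre, because local cohomology can then be computed over the centre \cite[\S8]{AZ}. The next lemma is essentially due to Van den Bergh \cite{VdB} and J{\o}rgensen \cite{J04}. We give the argument because $k$ need not be a field.

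\begin{lem}\label{lem:reg}
Suppose that $A$ satisfies $(\chi)$.
\begin{enumerate}
\item For a graded right $A$-module $M$, the map $\RG(M)\Lot_Ak\to M\Lot_Ak$ is an isomorphism.
\item Every finitely generated right $U$-module is Koszul.
\end{enumerate}
\end{lem}

\begin{proof}
(1) On either side, $\RG$ has finite cohomological dimension and preserves direct sums. It is therefore given by $-\Lot_AZ$ on right modules and by $Z'\Lot_A-$ on left modules. Here $Z=\RG(A_A)$ and $Z'=\RG({}_AA)$ are complexes of bimodules with natural maps to $A$. Their cohomology vanishes in large internal degrees, so it is torsion on both sides. Hence both maps
\[
Z'\longleftarrow Z'\Lot_AZ\longrightarrow Z
\]
are isomorphisms, compatible with the maps to $A$. The map $Z'\Lot_Ak\to k$ is an isomorphism because $k$ is torsion. So $Z\Lot_Ak\to k$ is an isomorphism too, which proves (1).

(2) Let $L_0$ be a finite-dimensional $k$-submodule generating $L$. Put $L_j=L_0U_j$ and $M=\gr L$, and choose $r\geq0$ with $\Hm^a(M)_b=0$ for $a+b>r$. If a module $M'$ vanishes in degrees greater than $b$, the Koszul complex shows that $\Tor_p(M',k)$ vanishes in degrees greater than $b+p$. By (1), $\Tor_p(M,k)$ is filtered by subquotients of the modules $\Tor_{p+a}(\Hm^a(M),k)$. So it vanishes in degrees greater than $r+p$. The exact sequence
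\[
\Tor_{p+1}(M/M_{\ge r},k)\to\Tor_p(M_{\ge r},k)\to\Tor_p(M,k)
\]
gives the same bound for its middle term, which is therefore concentrated in degree $r+p$.

Now refilter $L$ by $L'_j=L_{r+j}$ for $j\ge0$. The new associated graded module is an extension of $M_{\ge r}(r)$ by $L_{r-1}$, placed in degree zero. It satisfies the condition of Definition~\ref{def:koszul}.
\end{proof}

\section{Motivating examples}\label{sec:examples}

In these examples $k=\Bbbk$ and $A^!$ is infinite-dimensional.

\begin{example}
Let $U=\Bbbk[x,x^{-1}]$, generated by $x$ and $y=x^{-1}$. Then
\[
A=\Bbbk[x,y]/(xy),\qquad A^!=\Bbbk\langle\xi,\eta\rangle/(\xi^2,\eta^2),\qquad d=0,\qquad c=-\xi\eta-\eta\xi .
\]
Since $U$ is smooth, $K(\Inj A^!)\simeq D(\Bbbk[x,x^{-1}])$. If the curvature is replaced by zero, then $\cN\ne0$ by Corollary~\ref{cor:classes}(5).
\end{example}

\begin{example}
For $\lambda\in\mathbb C$, let $U$ be the quotient of the enveloping algebra of $\mathfrak{sl}_2(\mathbb C)$ by the relation $h^2+2ef+2fe=\lambda(\lambda+2)$. Then $A=\mathbb C[e,f,h]/(h^2+4ef)$ is Koszul and Gorenstein. The algebra $A^!$ and its differential are independent of $\lambda$, which enters only through the curvature. Stafford \cite{St} showed that $U$ has finite global dimension if and only if $\lambda\neq-1$. By Corollary~\ref{cor:classes}(1), $\cN=0$ for exactly these values.
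\end{example}

\begin{example}
Let $U$ be the group algebra of $\mathrm{PSL}_2(\mathbb Z)=\langle a,b\mid a^2=b^3=1\rangle$, generated by $a$, $b_1=b$ and $b_2=b^2$. The normal form in a free product gives
\[
A=\Bbbk\langle a,b_1,b_2\rangle/(a^2,\ b_ib_j\ (1\le i,j\le2)).
\]
This quadratic monomial algebra is Koszul, and both $A$ and $A^!$ have exponential growth. If $6\ne0$ in $\Bbbk$, the chain complex of the Bass--Serre tree is a projective resolution of the trivial module. Otherwise, restriction to a subgroup of order $2$ or $3$ shows that this module has infinite projective dimension. By the proof of Corollary~\ref{cor:classes}(2), $\cN=0$ if and only if $6\ne0$.
\end{example}

\section{Derived equivalences}\label{sec:proofs}

\subsection{Bounded maps}

Fix $N\in C(A^!)$ and $I\in C(\Inj A^!)$. Define the complex of \emph{bounded maps}
\[
\cH(N,I)=\bigcup_{j\ge0}\HOM_k(N,U_j\ot I)\ \subset\ \HOM_U(F(N),F(I)).
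\]
Formula \eqref{eq:D} shows that $D$ raises $j$ by at most one. If $f$ takes values in $U_0\ot I=I$, the component of $(Df)(n)$ in $E\ot I$ is
\[
\sum_ix_i\ot\big(\hat x_if(n)-(-1)^{|f|}f(\hat x_in)\big).
\]
Hence $\HOM_{A^!}(N,I)$ is the subcomplex of those $f$ for which both $f$ and $Df$ take values in $U_0\ot I$.

\begin{lem}\label{lem:reduce}
Let $j\ge1$, and let $f$ be a homogeneous map such that $f$ and $Df$ take values in $U_j\ot I$. Then there is a map $g$ such that $g$ and $f-Dg$ take values in $U_{j-1}\ot I$.
\end{lem}

\begin{proof}
On leading terms, $D$ induces maps $\overline D\colon\HOM_k(N,A_j\ot I)\to\HOM_k(N,A_{j+1}\ot I)$ given by
\[
(\overline Df)(n)=\partial f(n)-(-1)^{|f|}\sum_ix_if(\hat x_in),\qquad \partial(a\ot m)=\sum_iax_i\ot\hat x_im .
\]
Since $k$ is semisimple, leading terms can be lifted. It suffices to show that this complex is exact at every $j\geq1$. The complex is defined for any graded $A^!$-module $I$, and it commutes with products and summands in $I$. We may therefore assume that $I=J(V)$. Then $(A\ot I,\partial)=\mathcal K(A)\ot V$ is exact at $A_j\ot I$ for $j\ge1$.

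Let $f\colon N\to A_j\ot I$ be a homogeneous cocycle. As $I$ is bounded above, $f$ vanishes on $N^{>p}$ for some $p$. The cocycle equation gives $\partial f=0$ on $N^p$, so $f|_{N^p}=\partial g_p$ for a $k$-linear map $g_p\colon N^p\to A_{j-1}\ot I$. Extend $g_p$ by zero. Then $\overline Dg_p$ is supported on $N^{p-1}\oplus N^p$, and $f-\overline Dg_p$ is a cocycle vanishing on $N^{>p-1}$. Continuing downwards, we obtain maps $g_q$ for $q\le p$. They are the components of a map $g$ with $f=\overline Dg$.
\end{proof}

\begin{prop}\label{prop:bounded}
The inclusion $\HOM_{A^!}(N,I)\to\cH(N,I)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Suppose that $f$ is bounded and $Df\in\HOM_{A^!}(N,I)$. Finitely many applications of Lemma~\ref{lem:reduce} give a bounded $g$ with $f-Dg\in\HOM_{A^!}(N,I)$. Thus the quotient complex is acyclic.
\end{proof}

\begin{rem}\label{rem:BCG}
For $N=k$, the proposition says that $S(I)\to F(I)$ is a quasi-isomorphism, as proved in \cite[\S4.5]{BCG}. The equivalence \eqref{eq:BCG} follows. Indeed, $F$ sends $\cN$ to acyclic complexes, and $G$ sends acyclic complexes to $\cN$. The composite $M=SG(M)\to FG(M)\to M$ is the identity, so the counit is a quasi-isomorphism. Applying $S$ to the unit $I\to GF(I)$ gives the map $S(I)\to F(I)$, so the cone of the unit lies in $\cN$. In particular, \eqref{eq:main} holds if and only if $\cN=0$.
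\end{rem}

\begin{lem}\label{lem:contract}
If $S(I)$ is acyclic, then $F(I)$ has a $k$-linear contracting homotopy $s$ such that $s(U_j\ot I)\subset U_{j+1}\ot I$ for all $j$.
\end{lem}

\begin{proof}
Let $Z\subset F(I)$ be the module of cocycles and put $Z_j=Z\cap(U_j\ot I)$. By Lemma~\ref{lem:reduce} with $N=k$, each element of $Z_j$ differs from a cocycle of $S(I)$ by an element of $d(U_{j-1}\ot I)$. Since $S(I)$ is acyclic, $Z_j\subset d(U_j\ot I)$. Choose graded $k$-linear complements to $Z_{j-1}$ in $Z_j$ and lift each of them. This gives a $k$-linear map $\sigma\colon Z\to F(I)$ of degree $-1$ with $d\sigma=1$ and $\sigma(Z_j)\subset U_j\ot I$. The map $1-\sigma d$ takes $U_j\ot I$ into $Z_{j+1}$, and $s=\sigma(1-\sigma d)$ satisfies $ds+sd=1$.
\end{proof}

\subsection{Smooth algebras}

We now let the coefficients of the bounded complex vary over all bimodules.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
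Let $I\in C(\Inj A^!)$ with $S(I)$ acyclic. For a $U$-bimodule $Y$, consider the complex of left $U$-modules $Y\ot_UF(I)=Y\ot I$, and set
\[
\cH(Y)=\bigcup_{Y_0}\HOM_k(I,Y_0\ot I)\ \subset\ \HOM_U(F(I),Y\ot_UF(I)).
\]
Here $Y_0$ runs over the finite-dimensional $k$-sub-bimodules of $Y$. This is a subcomplex, since applying $D$ replaces $Y_0$ by $Y_0+EY_0+Y_0E$. Note that $\cH(U)=\cH(I,I)$.

The functor $Y\mapsto\cH(Y)$ is exact. Indeed, a short exact sequence $0\to Y'\to Y\to Y''\to0$ is the directed union of the sequences
\[
0\to Y_0\cap Y'\to Y_0\to Y_0/(Y_0\cap Y')\to0,
\]
and $\HOM_k(I,-\ot I)$ is exact because $k$ is semisimple.

Let $Y=U\ot V\ot U$, so that $Y\ot_UF(I)=U\ot V\ot F(I)$. With $s$ as in Lemma~\ref{lem:contract}, the map $h=1\ot1\ot s$ is a $U$-linear contracting homotopy of this complex. For a finite-dimensional sub-bimodule $V_0\subset V$ we have
\[
h(U_j\ot V_0\ot U_j\ot I)\subset U_j\ot V_0\ot U_{j+1}\ot I.
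\]
So $f\mapsto hf$ preserves $\cH(Y)$ and contracts it. Hence $\cH$ takes every summand of such a $Y$ to an acyclic complex.

Apply $\cH$ to a resolution as in Definition~\ref{def:smooth}. As its length is finite, $\cH(U)$ is acyclic. By Proposition~\ref{prop:bounded}, so is $\HOM_{A^!}(I,I)$. Thus the identity of $I$ is null-homotopic, and $\cN=0$. Remark~\ref{rem:BCG} gives the equivalence.
\end{proof}

\subsection{A necessary condition}

\begin{lem}\label{lem:dictionary}
Let $N$ be a graded $k$-module. Let $\delta$ be a $U$-linear differential of degree one on $U\ot N$ with $\delta(N)\subset U_1\ot N$. Then $N$ has a curved module structure for which $F(N)=(U\ot N,\delta)$.
\end{lem}

\begin{proof}
By \eqref{eq:U2}, we can write $\delta(n)=1\ot dn+\sum_ix_i\ot\hat x_in$ for unique $k$-linear maps $d\colon N\to N$ and $E^*\ot N\to N$. Thus $N$ is a $T_k(E^*)$-module. The equation $\delta^2(n)=0$ says that $v_2+v_1+v_0\in R\ot N$, where
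\[
v_2=\sum_{i,j}x_i\ot x_j\ot\hat x_j\hat x_in,\qquad v_1=\sum_ix_i\ot\big(d(\hat x_in)+\hat x_i\,dn\big),\qquad v_0=d^2n.
\]
Equivalently, $v_2\in Q\ot N$, $v_1=(\alpha\ot1)v_2$ and $v_0=(\beta\ot1)v_2$. Pairing $v_2$ with an element $\phi\in(E\ot E)^*=E^*\ot E^*$ gives $\phi n$. The three conditions therefore say that $Q^\perp n=0$, that $d(an)+a\,dn=\alpha^*(a)n$ for $a\in E^*$, and that $d^2n=cn$.
\end{proof}

The next proof uses J{\o}rgensen's observation \cite{J05} that duals of projective resolutions are compact in the homotopy category of projectives.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Suppose that $\cN=0$, and let $P\to L$ be a resolution as in \eqref{eq:linear}. By Lemma~\ref{lem:dictionary}, $\HOM_U(P,U)=F(N)$ for a curved module $N$ with $N^p=V_p^*$. For a complex $X$ of left $U$-modules, write $P\hot X$ for the product totalization of the double complex $P^{-p}\ot_UX^m$. By \eqref{eq:adj},
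\[
P\hot X\cong\HOM_U(F(N),X)\cong\HOM_{A^!}(N,G(X)).
\]
If $X$ is acyclic, then $G(X)\in\cN$, so $P\hot X$ is acyclic. Thus both sides of the natural map
\begin{equation}\label{eq:sumprod}
P\ot_UX\longrightarrow P\hot X
\end{equation}
preserve quasi-isomorphisms in $X$.

Let $X$ be a direct sum of bounded above complexes of projectives. Then $P\ot_UX\to L\ot_UX$ is a quasi-isomorphism. So is $P\hot X\to L\ot_UX$. Indeed, each $P\ot_UX^m$ resolves $L\ot_UX^m$, so a primitive of a cocycle in the augmented product complex can be constructed one component at a time, by induction on $p$. Hence \eqref{eq:sumprod} is a quasi-isomorphism for such $X$.

It is therefore a quasi-isomorphism for $X=\bigoplus_{p\geq0}M_p[-p]$, where the $M_p$ are arbitrary modules. On $H^0$ it is the inclusion
\[
\bigoplus_p\Tor^U_p(L,M_p)\longrightarrow\prod_p\Tor^U_p(L,M_p).
\]
So almost all of these groups vanish, for every choice of the $M_p$. It follows that $L$ has finite flat dimension. Its syzygies are finitely presented, so it has finite projective dimension.

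Now let $k$ be separable, so that $k^e$ is semisimple. With the tensor product filtration, $U^e$ has associated graded algebra $A^e$, which is Koszul over $k^e$ by the K\"unneth formula. The resolution \eqref{eq:bimod}, taken for $A$, shows that $U$ is a Koszul right $U^e$-module. If \eqref{eq:main} holds for $U^e$, the first part therefore shows that $U$ is smooth. Conversely, if $U$ is smooth, then tensoring finite projective bimodule resolutions of $U^{\mathrm{op}}$ and $U$ shows that $U^e$ is smooth. Theorem~\ref{thm:smooth} then applies to $U^e$.
\end{proof}

\subsection{The Rees algebra}

For the rest of this section, assume that $A$ satisfies $(\chi)$. Choose $\ell,\rho\ge0$ such that $\Hm^a=0$ on right $A$-modules for $a>\ell$, and $\Hm^a(A_A)_b=0$ for $a+b>\rho$. Let $\tU=\bigoplus_jU_jt^j$ be the Rees algebra. The element $t$ is central and regular, and $\tU/t\tU=A$. In particular, $\tU$ is Noetherian. All $\tU$-modules below are graded right modules.

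\begin{lem}\label{lem:rees}
For an $A$-module, $\RG$ is the same over $A$ and over $\tU$. Over $\tU$, we have $\Hm^a=0$ for $a>\ell+1$, and $\Hm^a(\tU)_b=0$ for $a+b>\rho$.
\end{lem}

\begin{proof}
For the first claim we show that injective $A$-modules are $\Gamma$-acyclic over $\tU$. This holds for torsion modules. If $M$ is a torsion-free injective $A$-module, then
\[
\EXT^a_{\tU}(\tU/\tU_{\ge r},M)=\HOM_A\big(\Tor_a^{\tU}(\tU/\tU_{\ge r},A),M\big)=0,
\]
since the Tor module is finite-dimensional.

For any $\tU$-module $M$, let $C$ be the cone of $t\colon M(-1)\to M$. There are exact sequences
\[
H^{a-1}(\RG C)_{b+1}\longrightarrow\Hm^a(M)_b\stackrel{t}{\longrightarrow}\Hm^a(M)_{b+1}.
\]
The cohomology of $C$ consists of $A$-modules in degrees $-1$ and $0$, so the first term vanishes for $a>\ell+1$. If $M=\tU$, then $C\cong A$, and the first term vanishes for $a+b>\rho$. In either range, all powers of $t$ are injective on $\Hm^a(M)_b$. As $\Hm^a(M)$ is torsion, this space is zero.
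\end{proof}

Now assume also that every finitely generated right $U$-module has finite projective dimension. Fix $I\in C(\Inj A^!)$ with $S(I)$ acyclic. Then $F(I)$ is an acyclic complex of projectives. Induction on projective dimension, followed by passage to direct limits, shows that
\begin{equation}\label{eq:pure}
L\ot_UF(I)\text{ is acyclic for every right $U$-module $L$.}
\end{equation}

For a $\tU$-module $M$, define a complex $\Phi(M)$ by
\[
\Phi(M)^m=M_m\ot I^m,\qquad d(y\ot n)=\sum_iy(x_it)\ot\hat x_in+yt\ot dn.
\]
The equation $d^2=0$ follows from the same equation in $F(I)$. The functor $\Phi$ is exact, so totalization extends it to a triangulated functor on the bounded derived category of $\tU$-modules. Multiplication by $t$ makes the complexes $\Phi(M(w))$ into a direct system. For a module $M$, its limit is $(M/M(t-1))\ot_UF(I)$. By \eqref{eq:pure},
\begin{equation}\label{eq:colim}
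\varinjlim_wH^*\Phi(M(w))=0\qquad\text{for every bounded complex }M.
\end{equation}

\begin{lem}\label{lem:local}
Let $M$ be a bounded complex of finitely generated $\tU$-modules. Then the map $\Phi(\RG M)\to\Phi(M)$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Let $M^\circ$ be the quotient of an injective resolution of $M$ by its torsion subcomplex. This is a triangulated functor of $M$, and there is a triangle $\RG M\to M\to M^\circ$. By Lemma~\ref{lem:rees}, its terms have bounded cohomology, and we represent them by bounded complexes. We must show that $\Phi(M^\circ)$ is acyclic. It is enough to treat modules $M$.

Suppose first that $M$ is an $A$-module. By Lemma~\ref{lem:rees}, we may compute $M^\circ$ over $A$. Its cohomology modules have finite-dimensional components by $(\chi)$, and $M^\circ\Lot_Ak=0$ by Lemma~\ref{lem:reg}(1). On $A$-modules the definition of $\Phi$ does not involve the differential of $I$. So it gives a functor $\Phi_J$ for every graded $A^!$-module $J$.

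If $V$ is concentrated in degree $q$, then, up to a shift,
\[
\Phi_{J(V)}(M^\circ)=(M^\circ\ot_A\mathcal K(A))_q\ot V,
\]
and this is acyclic. For a family $(J_\nu)$, the natural map $\Phi_{\prod J_\nu}\to\prod\Phi_{J_\nu}$ is an isomorphism on modules with finite-dimensional components. Both functors are exact, so it is a quasi-isomorphism on $M^\circ$, by induction on the number of non-zero cohomology modules. Since $I$ is a summand of a product of modules $J(V)$, we conclude that $\Phi(M^\circ)$ is acyclic.

For a general finitely generated module $M$, the cohomology of the cone of $t\colon M(w)\to M(w+1)$ consists of finitely generated $A$-modules. By the first case, every map $t\colon\Phi(M^\circ(w))\to\Phi(M^\circ(w+1))$ is a quasi-isomorphism. Now apply \eqref{eq:colim} to $M^\circ$.
\end{proof}

\subsection{Noetherian algebras}

We keep the assumptions and notation of the previous subsection. The following proposition supplies the uniform bound on homotopies.

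\begin{prop}\label{prop:vanish}
Let $N\in C(A^!)$ be bounded below, with finite-dimensional components. Then every morphism $N\to I$ is null-homotopic.
\end{prop}

\begin{proof}
Put $w=\rho+2$, and let $\cH_w\subset\cH(N,I)$ be the subcomplex with
\[
\cH_w^r=\prod_p\Hom_k(N^p,U_{w+r}\ot I^{p+r}).
\]
A morphism $N\to I$ is a cocycle in $\cH_w^0$. By Proposition~\ref{prop:bounded}, it suffices to show that $H^0(\cH_w)=0$.

\emph{Step 1: an inverse system.} Define a bounded above complex $P$ of finitely generated projective $\tU$-modules by
\[
P^{-p}=\Hom_k(N^p,\tU)(w-p),\qquad (df)(n)=t\,f(dn)+\sum_i(x_it)f(\hat x_in).
\]
The internal grading here comes from $\tU$ alone. Then
\[
\Phi(P^{-p})^{p+r}=\Hom_k(N^p,U_{w+r}\ot I^{p+r}).
\]
By \eqref{eq:D}, $\cH_w$ is the product totalization of $\Phi(P)$, up to the usual signs. Let $\tau_qP$ be the quotient complex
\[
0\to\operatorname{coker}(P^{-q-1}\to P^{-q})\to P^{-q+1}\to P^{-q+2}\to\cdots .
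\]
The complexes $\Phi(\tau_qP)$ form an inverse system with surjective maps and limit $\cH_w$. By \cite[Theorem 3.5.8]{We}, there is an exact sequence
\[
0\to{\varprojlim_q}^1H^{-1}\Phi(\tau_qP)\to H^0(\cH_w)\to\varprojlim_qH^0\Phi(\tau_qP)\to0.
\]
Put $q'=q+\ell+1$. We will show that the map
\begin{equation}\label{eq:transition}
H^r\Phi(\tau_{q'}P)\longrightarrow H^r\Phi(\tau_qP)
\end{equation}
is zero for all $q$ and all $r\ge-1$. Both outer terms of the sequence then vanish.

\emph{Step 2: a factorization.} The complex $\RG(\tau_qP)$ has no cohomology below degree $-q$. So the map $\RG(\tau_{q'}P)\to\RG(\tau_qP)$ factors through the canonical truncation
\[
W=\tau^{\ge-q}\,\RG(\tau_{q'}P).
\]
By Lemma~\ref{lem:local}, the map \eqref{eq:transition} factors through $H^r\Phi(W)$.

\emph{Step 3: a degree bound.} Let $P'\subset P$ be the subcomplex of terms of degree at least $-q'$. Each $P^{-p}$ is a summand of a finite sum of copies of $\tU(w-p)$. By Lemma~\ref{lem:rees}, $\Hm^{a+p}(P^{-p})_b=0$ for $a+b+w>\rho$. Hence
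\[
H^a(\RG P')_b=0\qquad\text{for }a+b>-2.
\]
The kernel of the surjection $P'\to\tau_{q'}P$ is a module $M$ placed in degree $-q'$. For $a\ge-q$ we have $a+q'+1>\ell+1$, and so $\Hm^{a+q'+1}(M)=0$. Thus $H^a(W)$ is a quotient of $H^a(\RG P')$, and $H^a(W)_b=0$ for $a+b>-2$.

Each complex $\Phi(H^a(W))[-a]$ is therefore concentrated in degrees at most $-2$. As $\Phi(W)$ is a finite iterated extension of these complexes, $H^r\Phi(W)=0$ for $r\ge-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noeth}]
If $\cN=0$, then Lemma~\ref{lem:reg}(2) and Theorem~\ref{thm:converse} show that every finitely generated right $U$-module has finite projective dimension.

For the converse, let $I$ be as above. Consider pairs $(N,h)$ in which $N\subset I$ is a curved submodule and $h\in\HOM_{A^!}(N,I)^{-1}$ is a null-homotopy of the inclusion. By Zorn's lemma there is a maximal pair. Suppose that some homogeneous $m\in I$ does not lie in $N$. Then $N'=N+A^!m+A^!dm$ is a curved submodule; let $\iota$ be its inclusion in $I$. By injectivity, $h$ extends to some $h'\in\HOM_{A^!}(N',I)^{-1}$.

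The morphism $\iota-Dh'$ factors through $N'/N$, which is bounded below with finite-dimensional components. By Proposition~\ref{prop:vanish}, $\iota-Dh'=Dg$ for an $A^!$-linear map $g$ vanishing on $N$. The pair $(N',h'+g)$ contradicts maximality. Hence $N=I$, and $I$ is contractible.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Finite global dimension}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
(1) By Theorem~\ref{thm:noeth}, it suffices to bound uniformly the projective dimension $p$ of a non-zero finitely generated right $U$-module $L$, given that $p$ is finite. We have $\Ext^p_U(L,U)\neq0$. For a good filtration on $L$, the associated graded of this group is a subquotient of $\EXT^p_A(\gr L,A)$. So $p$ is at most the injective dimension of $A$.

(2) If $\cN=0$, or if $U$ has finite global dimension, then the trivial right module has a projective resolution $P$ of finite length. In the first case this is Theorem~\ref{thm:converse}. Make $U\ot_\Bbbk P$ a complex of bimodules by
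\[
a(u\ot y)b=aub_{(1)}\ot yb_{(2)}.
\]
It resolves $U$. Its terms are projective, because the map $a\ot b\mapsto ab_{(1)}\ot b_{(2)}$ is bijective on $U\ot_\Bbbk U$. So $U$ is smooth, which implies both conditions.

(3) By the Artin--Tate lemma, the centre of $U$ is finitely generated. Hence simple modules over $U$ and over $U^e$ are finite-dimensional. As in (2), either condition implies that all simple right $U$-modules have finite projective dimension. For an algebra finite over a Noetherian central subalgebra, this property implies that all finitely generated left and right modules have finite projective dimension; see \cite[III, \S6]{Ba}. In particular, simple left $U$-modules have finite projective dimension.

Since $\Bbbk$ is perfect, every simple $U$-bimodule is a summand of the tensor product over $\Bbbk$ of a simple left module and a simple right module. It therefore has finite projective dimension. The same fact, applied to $U^e$, shows that $U$ is smooth. Again this implies both conditions.

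(4) A finite-dimensional $A$ satisfies $(\chi)$, and $U$ has finitely many simple modules. So this is a case of Theorem~\ref{thm:noeth}.

(5) If $\cN=0$, then $k$ has finite projective dimension by Theorem~\ref{thm:converse}. The same is true if $A$ has finite global dimension. As $\Tor^A_p(k,k)={}^*((A^!)^p)$, the algebra $A^!$ is then finite-dimensional, and \eqref{eq:bimod} shows that $A$ is smooth.
\end{proof}

\begin{rem}
Over an imperfect field, smoothness is not necessary for \eqref{eq:main}. Let $\Bbbk$ have characteristic $2$ and let $a\in\Bbbk$ be a non-square. For the field $U=\Bbbk[x]/(x^2-a)$ we have $\cN=0$ by (4). However, $U^e\cong U[z]/(z^2)$, so $U$ is not smooth. By Theorem~\ref{thm:converse}, the equivalence holds for $U$ and fails for $U^e$.
\end{rem}

\subsection{The $t$-structure}

Whenever $\cN=0$, the standard $t$-structure on $D(U)$ transfers to $K(\Inj A^!)$. By Remark~\ref{rem:BCG}, its aisle and coaisle are defined by the vanishing of $H^i(S(I))$ for $i>0$ and for $i<0$, respectively. Its heart is the category of $U$-modules. This $t$-structure on the whole of $K(\Inj A^!)$ was obtained in \cite[\S5.1]{BCG} for finite-dimensional $A^!$. Theorem~\ref{thm:smooth} provides it for the Koszul dual of every smooth non-homogeneous Koszul algebra.

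\end{document}
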